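\documentclass{elsarticle}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\begin{frontmatter}

\title{Superregular matrices over extensions of linear degree
and optimal convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a result on matrices and apply it to codes. For every zero
pattern made of a bounded number of blocks, we construct superregular
matrices of order $N$ over an extension of degree $O(N)$ of a field with
$O(N)$ elements. For the block lower triangular pattern the matrix can be
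taken block Toeplitz, and the dependence on the number of blocks is
polynomial. From these matrices we obtain, for any rate and any Forney
indices, noncatastrophic convolutional codes whose distance and column
distances are all maximal. In particular, for all $(n,k,\delta)$ and in any
fixed characteristic, we construct in deterministic polynomial time a
strongly MDS code with maximum distance profile over a field of size
$n^{\min(k,n-k)\,\mathrm{poly}(L)}$, where $L$ is the length of the profile.
For fixed $L$ the exponent is within a factor $O(\log n)$ of the
nonconstructive bound. Explicit constructions with a linear exponent were
known for $L\le1$; for larger $L$ the exponent was at least quadratic.
\end{abstract}

\begin{keyword}
convolutional code \sep Forney indices \sep maximum distance profile \sep
superregular matrix \sep field size

2020 MSC: 94B10, 15B33
\end{keyword}
\end{frontmatter}

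\section{Introduction}

A matrix is superregular when the only minors that vanish are those forced
to vanish by its zero entries. Matrices of this kind without zero entries
correspond to MDS block codes, and Cauchy matrices provide them over fields
of linear size. Convolutional codes call for prescribed blocks of zeros. An
$(n,k,\delta)$ code with maximum distance profile (MDP) corresponds to a
superregular block lower triangular Toeplitz matrix with $L+1$ block rows,
where
\[
L=\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor ,
\]
see \cite{GRS,HST}. Almeida, Napp and Pinto \cite{ANP16} defined
superregularity for an arbitrary pattern of zeros and used it to obtain
codes of maximal distance with any given Forney indices.

The main obstacle in this subject is the size of the field. Put
$\kappa=\min(k,n-k)$ and let $L$ be fixed. Counting the minors that must be
nonzero shows that MDP codes exist over fields of size
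$2^{O(\kappa\log(n/\kappa))}$; see \cite{HST,Lieb} for bounds of this type.
The argument does not produce a code, since there are exponentially many
minors to check. The general explicit constructions need much larger
fields. At a fixed rate the size is doubly exponential in $n$ for the
matrices of \cite{ANP13,ANP16}. It is $2^{O(n^2)}$, in large
characteristic, for the binomial matrices of \cite{GRS}, and
$2^{O(n^2\log n)}$ for weighted Reed--Solomon codes \cite{ANNR}.

For $\delta=k$ and $n>2k$, where $L=1$, a series of papers has brought the
size down to $n^{O(k)}$. The successive bounds are of order $n^{2k}$
\cite{Chen22}, $n^k$ \cite{LCEL,Chen23} and $(2n)^{\lceil k/2\rceil}$
\cite{SQF}. To our knowledge no construction with a linear exponent is
known for any $L\ge2$, a case singled out as open in
\cite[Remark 4.6]{LS}.

In this paper we obtain a linear exponent for every $L$. For all
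$(n,k,\delta)$ and in any fixed characteristic, we construct a code that is
both MDP and strongly MDS over a field $\F$ with
\[
\log|\F|=O\big((\kappa+\ell^2)\,\ell^{8}\log(n\ell)\big),
\qquad \ell\le L+2 .
\]
For fixed $L$ this is $O(\kappa\log n)$. It agrees with the counting bound
up to a constant factor when $\kappa\le n^{1-\varepsilon}$, and up to a
factor $O(\log n)$ at a fixed rate. The construction covers arbitrary
Forney indices (Corollary \ref{cor:main}), and the underlying matrix result
covers arbitrary block patterns (Theorem \ref{thm:pattern}).

The proof has two steps. We first write down a matrix that fails to be
superregular by at most a number of zeros that depends on the number of
blocks and not on their size (Theorem \ref{thm:defect}). To prove this we
attach an auxiliary polynomial module to a vector whose image has many
zeros, and use the Frobenius map to control the gaps between the Forney
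indices of that module. We then remove the remaining defect by a
perturbation of bounded rank, which costs a further field extension of
bounded degree.

Some ingredients come from earlier work. Comparing a solution with its
Frobenius conjugate is the idea behind Gabidulin codes \cite{Gab} and the
constructions for $L=1$. We take from Shi, Qiu and Fang \cite{SQF} the use
of a geometric progression along a Frobenius orbit, which leaves a single
exceptional point. That a large gap in the degrees makes a submodule
invariant is a familiar argument for vector bundles. Quadratic exponents
that isolate a term of a determinant appear in \cite{ANNR}. Explicit
matroid representations with a small rank error are also constructed, by a
different method and with matrices as entries, in \cite{KK}. The new points
are the bounded defect for any number of blocks and its exact removal.

\section{Convolutional codes}\label{sec:codes}

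We follow the conventions of \cite{ANP16}. A \emph{convolutional code}
$\mathcal C$ of rate $k/n$ is a submodule of $\F[z]^n$ of rank $k$. An
\emph{encoder} is a matrix $G(z)\in\F[z]^{n\times k}$ whose columns form a
basis of $\mathcal C$. It is \emph{column reduced} if the leading
coefficient vectors of its columns are linearly independent. The column
degrees $\nu_1\le\dots\le\nu_k$ of such an encoder are the \emph{Forney
indices} of $\mathcal C$, and their sum $\delta$ is the \emph{degree}. We
call $\mathcal C$ \emph{noncatastrophic} if $G(\lambda)$ has rank $k$ for
every $\lambda$ in the algebraic closure of $\F$.

We need the basic properties of column reduced bases with shifted degrees.
For $w\in\mathbb Z^m$ and $f\in\F[z]^m$ put
$\deg_w f=\max_i(\deg f_i-w_i)$.

\begin{lemma}[\cite{Forney}, {\cite[Section 6.3]{Kailath}}]\label{lem:reduced}
Every submodule $\mathcal N\subseteq\F[z]^m$ of rank $m$ has a basis
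$b_1,\dots,b_m$, called reduced, such that
\begin{equation}\label{eq:pred}
\deg_w\Big(\sum_i c_ib_i\Big)=\max_i\,(\deg c_i+\deg_w b_i)
\quad\text{for all }c_i\in\F[z].
\end{equation}
Every basis with this property satisfies
\begin{equation}\label{eq:sum}
\sum_i\deg_w b_i=\dim_\F\big(\F[z]^m/\mathcal N\big)-\sum_i w_i .
\end{equation}
\end{lemma}

For $w=0$, condition \eqref{eq:pred} is equivalent to being column reduced,
and both sides of \eqref{eq:sum} equal the degree of the determinant. The
general case follows on multiplying the $i$-th coordinate by $z^{c-w_i}$
for a large $c$.

The weight of $v(z)=\sum_j v_jz^j$ is the total number of nonzero entries
of the vectors $v_j$, and $\dist(\mathcal C)$ is the least weight of a
nonzero codeword. The $j$-th \emph{column distance} of a noncatastrophic
code is
\[
d_j^c=\min\{\wt(v_0)+\dots+\wt(v_j): v(z)\in\mathcal C,\ v_0\neq0\},
\]
and $d_j^c\le\dist(\mathcal C)$ for all $j$.

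\begin{theorem}[\cite{McEliece,RS,GRS}]\label{thm:bounds}
Let $\mathcal C$ be a noncatastrophic code of rate $k/n$ whose smallest
Forney index $\nu_1$ has multiplicity $m_1$. Then
\[
\dist(\mathcal C)\le n(\nu_1+1)-m_1+1
\qquad\text{and}\qquad
d_j^c\le(n-k)(j+1)+1 .
\]
\end{theorem}

A code that attains the first bound is \emph{optimal} \cite{ANP16}. A code
of degree $\delta$ is \emph{MDP} if it attains the second bound for $j=L$.
It is \emph{strongly MDS} if $d_j^c$ equals the generalized Singleton bound
$(n-k)(\lfloor\delta/k\rfloor+1)+\delta+1$ for
$j=\lfloor\delta/k\rfloor+\lceil\delta/(n-k)\rceil$. Strongly MDS codes
exist for all parameters over large enough fields \cite{GRS,Hutchinson}.

\section{Superregular matrices}\label{sec:matrices}

A minor is \emph{trivial} if each term of its Leibniz expansion contains a
zero entry, and a matrix is \emph{superregular} if its other minors are
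nonzero. We write $B[I,J]$ for the submatrix of $B$ with rows $I$ and
columns $J$. The link with weights is the following result.

\begin{theorem}[{\cite[Theorem 3.1]{ANP16}}]\label{thm:ANP}
Let $B$ be superregular and let $v\neq0$. Among the rows of $B$ with a
nonzero entry in the support of $v$, fewer than $\wt(v)$ give a zero entry
of $Bv$.
\end{theorem}

A \emph{block pattern} consists of a partition of the rows into
\emph{types} $i$, a partition of the columns into types $j$, and a matrix
$R=[R_{ij}]$ of zeros and ones. A position whose row has type $i$ and whose
column has type $j$ is \emph{allowed} if $R_{ij}=1$. A matrix \emph{has
pattern $R$} if it vanishes at all other positions. A square submatrix is
\emph{admissible} if its rows can be matched with its columns through
allowed positions. A matrix with pattern $R$ is \emph{$R$-superregular} if
its admissible submatrices are nonsingular. Equivalently, it is
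superregular and its nonzero entries occupy exactly the allowed positions.

We say that a row \emph{meets} a column vector $v$ if it forms an allowed
position with some column in the support of $v$. A column meets a row
vector in the same sense. The next definition relaxes the conclusion of
Theorem \ref{thm:ANP}.

\begin{definition}
A matrix $M$ with pattern $R$ has \emph{defect at most $g$ up to weight
$N$} if the following holds for both $M$ and $M^\top$. For every nonzero
vector $v$ with $\wt(v)\le N$, over any extension field, the image of $v$
vanishes in fewer than $\wt(v)+g$ of the rows that meet $v$.
\end{definition}

We now define the basic matrix. Let $e\ge2$, let
$\E=\F_{q^e}=\F_q(\theta)$, and put $\theta_s=\theta^{q^s}$. Label the rows
of each type by distinct elements $x\in\F_q$, and the columns of each type
by distinct elements $y\in\F_q$. Choose $\alpha_i\in\F_q^*$ for each row
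type and $\beta_j\in\F_q^*$ for each column type, in such a way that
\begin{equation}\label{eq:distinct}
\text{the elements }\alpha_i^{\,e}\text{ and }\beta_j^{\,e}
\text{ are all distinct.}
\end{equation}
If there are $m$ types in all, $q>me$, and $\rho$ generates $\F_q^*$, then
$1,\rho,\dots,\rho^{m-1}$ will do. Define
\begin{equation}\label{eq:M}
M_{(i,x),(j,y)}
=R_{ij}\sum_{s=0}^{e-1}\frac{(\alpha_i/\beta_j)^s}{(x-\theta_s)(y-\theta_s)} .
\end{equation}

\begin{theorem}\label{thm:defect}
Let $m$ be the total number of row and column types. If
$g\ge\binom{m-1}{2}$ and $e\ge N+g$, then the matrix \eqref{eq:M} has
defect at most $g$ up to weight $N$.
\end{theorem}

\begin{proof}
The transpose of $M$ has the same form, with the scalars $\beta_j^{-1}$ and
$\alpha_i^{-1}$, so it suffices to treat $M$. Let $v$ have support $J$,
where $1\le|J|\le N$. Let $I$ be a set of rows that meet $v$ and in which
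$Mv$ vanishes. We must show that $|I|-|J|<g$.

No coordinate vanishes identically on the kernel of $M[I,J]$, and
$|\E|>|J|$. Hence this kernel contains a vector over $\E$ with support $J$,
and we may assume that $v$ has entries in $\E$.

Let $\mathcal B$ be the set of types that occur in $J$, and let
$\mathcal A$ be the set of row types $i$ with $R_{ij}=1$ for some
$j\in\mathcal B$. Let $I_i,J_j\subseteq\F_q$ be the sets of labels of the
elements of $I$ and $J$ of types $i\in\mathcal A$ and $j\in\mathcal B$. Put
\[
X_i(z)=\prod_{x\in I_i}(z-x),\qquad
Y_j(z)=\prod_{y\in J_j}(z-y),\qquad
\pi(z)=\prod_{s=0}^{e-1}(z-\theta_s).
\]
The polynomials $X_i$, $Y_j$ and $\pi'$ lie in $\F_q[z]$ and vanish at no
$\theta_s$.

\medskip
\emph{Step 1: an auxiliary module.}
Let $\mathcal N$ be the set of vectors
$(f,h)=((f_j)_{j\in\mathcal B},(h_i)_{i\in\mathcal A})$ over $\E[z]$ such
that
\begin{equation}\label{eq:cond}
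\alpha_i^{-s}\,\frac{X_i(\theta_s)h_i(\theta_s)}{\pi'(\theta_s)}
=\sum_{j\in\mathcal B}R_{ij}\,\beta_j^{-s}\,\frac{f_j(\theta_s)}{Y_j(\theta_s)}
\qquad(i\in\mathcal A,\ 0\le s<e).
\end{equation}
This is an $\E[z]$-module. It contains every vector divisible by $\pi$, so
it has full rank $m'=|\mathcal A|+|\mathcal B|\le m$. Give the coordinate
$f_j$ the shift $|J_j|$ and the coordinate $h_i$ the shift $e-|I_i|$, and
let $\deg_w$ be the resulting degree.

The vector $v$ gives an element of $\mathcal N$ of negative degree. Define
$f_j^*$ by
\[
\frac{f_j^*(z)}{Y_j(z)}=\sum_{y\in J_j}\frac{v_{(j,y)}}{y-z}.
\]
Then $f_j^*\neq0$ and $\deg f_j^*<|J_j|$. The entry $(i,x)$ of $Mv$ is the
value at $z=x$ of
\[
\sum_{s=0}^{e-1}\frac{\alpha_i^{s}}{z-\theta_s}
\sum_{j\in\mathcal B}R_{ij}\,\beta_j^{-s}\,\frac{f_j^*(\theta_s)}{Y_j(\theta_s)} .
\]
This rational function vanishes on $I_i$. It therefore equals
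$X_ih_i^*/\pi$ for a polynomial $h_i^*$, possibly zero, with
$\deg h_i^*<e-|I_i|$. Comparing residues at $\theta_s$ gives
\eqref{eq:cond}. Thus $(f^*,h^*)$ is a nonzero element of $\mathcal N$ with
$\deg_w(f^*,h^*)\le-1$.

\medskip
\emph{Step 2: the first gap.}
Let $b_1,\dots,b_{m'}$ be a reduced basis of $\mathcal N$, with degrees
$d_1\le\dots\le d_{m'}$. By Step 1, $d_1\le-1$. Let $\tau$ be the least
index such that $\tau=m'$ or $d_{\tau+1}>\max(d_\tau,-1)+1$, and put
$D=\max(d_\tau,-1)$. By induction $d_a\le a-2$ for $a\le\tau$, so
\begin{equation}\label{eq:upper}
d_1+\dots+d_\tau\le\binom{\tau-1}{2}-1<g .
\end{equation}
Let $W$ be the span of $b_1,\dots,b_\tau$ over $\E(z)$. By \eqref{eq:pred},
$W$ contains every element of $\mathcal N$ of degree at most $D+1$. In
particular it contains $(f^*,h^*)$.

\medskip
\emph{Step 3: $W$ is a coordinate subspace.}
Let $\sigma$ be the automorphism of $\E(z)$ that fixes $z$ and raises the
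elements of $\E$ to the power $q$. Consider the semilinear map
\[
\Phi(f,h)=\big((\beta_jf_j^\sigma)_j,\,(\alpha_ih_i^\sigma)_i\big),
\]
which preserves $\deg_w$. Let $(f,h)\in\mathcal N$ and $s\le e-2$. The
$q$-th power of condition \eqref{eq:cond} for $(f,h)$ at $s$ is condition
\eqref{eq:cond} for $\Phi(f,h)$ at $s+1$. So $\Phi(f,h)$ can violate
\eqref{eq:cond} only at $s=0$, and therefore
\[
(z-\theta_0)\,\Phi(\mathcal N)\subseteq\mathcal N .
\]
For $a\le\tau$ the element $(z-\theta_0)\Phi(b_a)$ of $\mathcal N$ has
degree at most $D+1$, so it lies in $W$. Hence $\Phi(W)\subseteq W$. Now
$\Phi^e$ is the diagonal linear map with entries $\beta_j^{\,e}$ and
$\alpha_i^{\,e}$, which are distinct by \eqref{eq:distinct}. Every subspace
invariant under this map is spanned by unit vectors. Since all $f_j^*$ are
nonzero, $W$ is the subspace with coordinates $\mathcal B$ and
$\mathcal A'$, for some $\mathcal A'\subseteq\mathcal A$.

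\medskip
\emph{Step 4: counting.}
The vectors $b_1,\dots,b_\tau$ form a reduced basis of $\mathcal N\cap W$.
Let $c$ be the codimension of this module in the module of all polynomial
vectors of $W$. By \eqref{eq:sum},
\[
d_1+\dots+d_\tau=c-|J|-\sum_{i\in\mathcal A'}(e-|I_i|).
\]
The values of a polynomial vector at $\theta_0,\dots,\theta_{e-1}$ can be
prescribed freely. For each $s$ the conditions \eqref{eq:cond} with
$i\in\mathcal A'$ are independent, because each contains its own unknown
$h_i(\theta_s)$.

Suppose that there is an $i\in\mathcal A\setminus\mathcal A'$. For each $s$
it gives a further, nonzero, condition on the $f_j(\theta_s)$ alone. Then
$c\ge e|\mathcal A'|+e$ and $d_1+\dots+d_\tau\ge e-|J|\ge g$, contrary to
\eqref{eq:upper}. Thus $\mathcal A'=\mathcal A$ and $c=e|\mathcal A|$. We
conclude that $|I|-|J|=d_1+\dots+d_\tau<g$.
\end{proof}

\begin{example}
With a single allowed block we have $m=2$ and may take $g=0$, so all minors
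of \eqref{eq:M} of order at most $e$ are nonzero. For the pattern
\[
R=\begin{bmatrix}1&0&0\\1&1&0\\1&1&1\end{bmatrix},
\]
which belongs to codes with $L=2$, we have $m=6$ and may take $g=10$.
However large the blocks are, the image of a vector of weight at most
$e-10$ has at most $10$ more zeros than Theorem \ref{thm:ANP} would permit.
\end{example}

We turn to the removal of the defect, beginning with arbitrary patterns.

\begin{theorem}\label{thm:pattern}
For each $\ell\ge1$ there is a constant $c(\ell)$ with the following
property. Let $R$ be a block pattern with at most $\ell$ row types, $\ell$
column types, $N$ rows and $N$ columns. For every prime power
$q>c(\ell)N$, the construction below gives an $R$-superregular matrix over
an extension of $\F_q$ of degree at most $c(\ell)N$.
\end{theorem}

\begin{proof}
Put $g=\binom{4\ell-1}{2}$ and $e=N+(\ell+1)g$. Enlarge the pattern as
follows. To each row type $i$ attach a new type of $(\ell+1)g$ columns,
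allowed only against the rows of type $i$. To each column type $j$ attach a
new type of $g$ rows, allowed only against the columns of type $j$. If
$q>4\ell e$, Theorem \ref{thm:defect} gives a matrix
\[
\widehat M=\begin{bmatrix}M&U\\V&0\end{bmatrix}
\]
over $\E$ with the enlarged pattern and with defect at most $g$ up to
weight $N+\ell g$.

Let $P=[P_{ab}]$ be indexed by the new columns $a$ and the new rows $b$. If
$a$ is attached to $i$ and $b$ is attached to $j$, let $P_{ab}$ be a
separate indeterminate when $R_{ij}=1$, and zero otherwise. The matrix
$B=M+UPV$ has pattern $R$. We claim that it is $R$-superregular.

If not, let $C=B[I,J]$ be a singular admissible submatrix of least order
$\mu$. Every submatrix of $C$ of order $\mu-1$ is admissible. Otherwise, by
K\"onig's theorem, $C$ would contain a block without allowed positions, of
size $\mu_1\times\mu_2$ with $\mu_1,\mu_2\ge1$ and $\mu_1+\mu_2=\mu$. Up to
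permutations, $C$ would then be block triangular with two smaller
admissible diagonal blocks, and hence nonsingular.

It follows that the adjugate of $C$ is a product $vu$ of a column and a row
without zero entries, where $Cv=0$ and $uC=0$. Extend $u$ and $v$ by zeros
outside $I$ and $J$. Differentiating the identity $\det C=0$ gives
\begin{equation}\label{eq:deriv}
(uU)_a\,(Vv)_b=0\qquad\text{whenever }P_{ab}\neq0 .
\end{equation}

Suppose first that $uU$ vanishes on all the new columns attached to some
type that occurs in $I$. The row vector $(u,\,uUP)$ has weight at most
$\mu+\ell g$, and its product with $\widehat M$ is $(uB,\,uU)$. This
product vanishes on $J$ and on these $(\ell+1)g$ new columns. All of these
$\mu+\ell g+g$ columns meet the vector, which contradicts the bound on the
defect.

In the remaining case, \eqref{eq:deriv} shows that $Vv$ vanishes on the new
rows attached to each type that occurs in $J$. It vanishes on the other new
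rows because of the pattern. So $Vv=0$ and $Mv=Bv$. The image of $(v,0)$
under $\widehat M$ then vanishes on $I$ and on at least $g$ new rows that
meet it. Since $\wt(v)=\mu$, this is again a contradiction, and the claim
is proved.

The number $S$ of indeterminates is at most $\ell^2(\ell+1)g^2$. Each
enters $B$ through a matrix of rank at most one, so the minors of $B$ are
multilinear in them. Substitute $t,t^2,t^4,\dots,t^{2^{S-1}}$ for the
indeterminates. Every admissible minor becomes a nonzero polynomial in
$\E[t]$ of degree less than $2^S$. It remains to take for $t$ an element of
degree $2^S$ over $\E$.
\end{proof}

For codes we need a Toeplitz matrix, and we want a polynomial dependence on
$\ell$. From now on the row types and the column types are the \emph{times}
$0,\dots,\ell-1$. In the \emph{triangular pattern} a position is allowed
when the time of its row is at least the time of its column. A matrix is
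\emph{block Toeplitz} if its block $(i,j)$ depends only on $i-j$.

The perturbation will come from the following $3g\ell\times g\ell$ matrix
$\Gamma(t)$. Let $g\ge1$ and $|\E|\ge4g$, and let $[c_{ab}]$ be a
$3g\times g$ Cauchy matrix over $\E$, so that all its minors are nonzero.
Write a row index as $x=3gi+a$ with $0\le a<3g$, and a column index as
$y=gj+b$ with $0\le b<g$. Their times are $i$ and $j$. Put
\begin{equation}\label{eq:Gamma}
D=\ell-i+j,\quad
\omega(x,y)=3gD^2+(b-a)D,\quad
\Gamma(t)_{xy}=\begin{cases}c_{ab}\,t^{\omega(x,y)}&\text{if }i\ge j,\\
0&\text{if }i<j.\end{cases}
\end{equation}
This matrix is block Toeplitz and has the triangular pattern.

\begin{lemma}\label{lem:Gamma}
Let $\Lambda$ be a $g\ell\times3g\ell$ matrix over $\E$, with columns
indexed like the rows of $\Gamma(t)$. Suppose that one can choose $g$
columns of each time so as to form a nonsingular matrix. Then
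$\det(\Lambda\Gamma(t))$ is a nonzero polynomial of degree at most
$4g^2\ell^3$.
\end{lemma}

\begin{proof}
We always have $D\ge1$ and $\omega>0$, and $\omega\le4g\ell^2$ at allowed
positions. This gives the bound on the degree. Next,
\[
\omega(x+1,y)-\omega(x,y)=
\begin{cases}-D&\text{if }a<3g-1,\\ 3g-(3g+1)D-b&\text{if }a=3g-1.\end{cases}
\]
Both expressions are negative, so $\omega$ is strictly decreasing in $x$.
When $y$ is replaced by $y+1$, the second expression decreases strictly.
The first decreases strictly if the time of the column changes, and is
constant otherwise. By summation, for $x<x'$ and $y<y'$,
\begin{equation}\label{eq:monge}
\omega(x,y)+\omega(x',y')\le\omega(x,y')+\omega(x',y),
\end{equation}
with equality exactly when $x,x'$ have the same time and $y,y'$ have the
same time.

For a set $S=\{x_0<\dots<x_{g\ell-1}\}$ let $\Gamma_S$ be the submatrix of
$\Gamma(t)$ with rows $S$, and put $\omega(S)=\sum_y\omega(x_y,y)$. Divide
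the indices $y$ into maximal intervals on which the times of $x_y$ and of
$y$ are both constant. By \eqref{eq:monge}, $\omega(S)$ is the minimum of
the sum of $\omega$ along a permutation. The permutations that preserve
each interval attain this minimum, since on the diagonal block of an
interval $\omega$ is a function of the row plus a function of the column.
Any other permutation has an inversion whose two rows, and also whose two
columns, lie on opposite sides of the boundary between two intervals. For
this inversion \eqref{eq:monge} is strict, so the permutation does not
attain the minimum.

Therefore $t^{\omega(S)}$ divides $\det\Gamma_S$. Moreover, if all the
positions $(x_y,y)$ are allowed, the coefficient of $t^{\omega(S)}$ is a
product of minors of $[c_{ab}]$, one for each interval, and so it is
nonzero.

Call $S$ a basis if the submatrix $\Lambda_S$ with columns $S$ is
nonsingular. Let $S^*=\{x_0^*<x_1^*<\cdots\}$ be the basis obtained by
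selecting independent columns greedily, from the last to the first. It has
as many elements as possible in each final segment of the columns. Hence
$x_y^*\ge x_y$ for every basis $S$ and every $y$ (see \cite{Gale}).
Comparison with the basis in the hypothesis shows that all the positions
$(x_y^*,y)$ are allowed. Since $\omega$ is strictly decreasing in $x$, we
also have $\omega(S^*)<\omega(S)$ for every other basis $S$. In the
expansion
\[
\det(\Lambda\Gamma(t))=\sum_S\det\Lambda_S\,\det\Gamma_S
\]
the coefficient of $t^{\omega(S^*)}$ therefore comes from $S^*$ alone, and
it is nonzero.
\end{proof}

\begin{theorem}\label{thm:toeplitz}
Let $r,k,\ell\ge1$, and put
\[
\kappa=\min(r,k),\quad g=2\ell^2,\quad
e=(\kappa+g)\ell+g,\quad e'=16\ell^7+1 .
\]
Let $q$ be a prime power with $q>\max(2\ell e,\,r+k+3g)$. Then formula
\eqref{eq:T} below defines a matrix
\[
T=\begin{bmatrix}
F_0&&&\\F_1&F_0&&\\ \vdots&\ddots&\ddots&\\F_{\ell-1}&\cdots&F_1&F_0
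\end{bmatrix},\qquad F_i\in\F_{q^{ee'}}^{\;r\times k},
\]
that is superregular and in which no $F_i$ has a zero entry.
\end{theorem}

\begin{proof}
Consider the triangular pattern in which each time has $r$ ordinary and $g$
extra rows, and $k$ ordinary and $3g$ extra columns. Use the same labels at
all times, and take $\alpha_i=\rho^{2i+1}$ and $\beta_j=\rho^{2j}$, where
$\rho$ generates $\F_q^*$. The matrix $M$ of \eqref{eq:M} is then block
Toeplitz. Since $\binom{2\ell-1}{2}\le g$, it has defect at most $g$ up to
weight $N=(\kappa+g)\ell$. Listing the ordinary rows and columns first,
write
\[
M=\begin{bmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{bmatrix}.
\]
Let $\gamma$ have degree $e'=4g^2\ell^3+1$ over $\E$, let
$\Gamma=\Gamma(\gamma)$, and define
\begin{equation}\label{eq:T}
T=M_{11}-M_{12}\Gamma\,(M_{22}\Gamma)^{-1}M_{21}.
\end{equation}

Let $I$ and $J$ be sets of ordinary rows and columns that define an
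admissible submatrix, or let $I=J=\emptyset$. We shall prove that
\begin{equation}\label{eq:border}
\begin{bmatrix}M_{11}[I,J]&M_{12}[I,\cdot\,]\,\Gamma\\
M_{21}[\,\cdot,J]&M_{22}\Gamma\end{bmatrix}
\end{equation}
is nonsingular. This implies the theorem. Indeed, the empty case shows that
$T$ is defined. Sums, products and inverses of block Toeplitz matrices with
the triangular pattern are again of this kind, so $T$ has the stated form.
Finally, the determinant of \eqref{eq:border} is
$\det(M_{22}\Gamma)\det T[I,J]$.

Let $M'$ be the submatrix of $M$ formed by the rows in $I$ and all the
extra rows. Let $I_u$ and $J_u$ be the sets of elements of $I$ and $J$ of
time at least $u$, and put $h_u=|I_u|-|J_u|$. Admissibility gives
$h_u\ge0$. Also $|I|=|J|\le\kappa\ell$, so all the vectors to which we
apply the defect bound below have weight at most $N$.

\medskip
\emph{Claim.} For $u=\ell,\ell-1,\dots,0$ there is a set $S_u$, consisting
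of $g$ extra columns of each time $u,\dots,\ell-1$, such that the columns
$J_u\cup S_u$ of $M'$ are independent.

\medskip
For $u=\ell$ there is nothing to prove. Given $S_{u+1}$, put
$K=J_u\cup S_{u+1}$, and let $Z$ be the set of the $3g$ extra columns of
time $u$. The matrix $M'$ has $|K|+h_u+g$ rows of time at least $u$, and
the columns in $K\cup Z$ vanish in its other rows.

Consider a linear dependence among the columns in $K$ and at most $g$
columns in $Z$. By the induction hypothesis it involves a column of time
$u$, so all the rows of time at least $u$ meet it. By the defect bound its
weight exceeds $|K|+h_u$. Hence $K$ is independent, and if $h_u\ge g$ it
remains independent when any $g$ columns of $Z$ are added.

Now let $h_u<g$, and suppose that no $g$ columns of $Z$ can be added. The
rank of $K\cup Z$ is then less than $|K|+g$. So some nonzero row vector
$\xi$, supported on rows of $M'$ of time at least $u$, annihilates the
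columns in $K\cup Z$. If $u'$ is the last time in its support, then
\[
\wt(\xi)\le|I_u|-|I_{u'+1}|+g(u'-u+1).
\]
The columns in $K\cup Z$ of time at most $u'$ meet $\xi$, and their number
is
\[
|J_u|-|J_{u'+1}|+g(u'-u)+3g
\;\ge\;\wt(\xi)+2g-h_u+h_{u'+1}\;>\;\wt(\xi)+g .
\]
This contradicts the defect bound for $M^\top$, and the claim follows.

\medskip
For $u=0$ we obtain a nonsingular square submatrix of $M'$ with columns
$J\cup S_0$. Let $\Lambda$ represent the extra columns of $M'$ in the
quotient of $\E^{|I|+g\ell}$ by the span of the columns in $J$. This
quotient has dimension $g\ell$, and $S_0$ shows that $\Lambda$ satisfies
the hypothesis of Lemma \ref{lem:Gamma}. The degree of $\gamma$ over $\E$
exceeds $4g^2\ell^3$, so $\Lambda\Gamma$ is nonsingular. Hence so is
\eqref{eq:border}.
\end{proof}

\section{Constructions of optimal convolutional codes}\label{sec:construction}

Fix $1\le k<n$ and integers $0\le\nu_1\le\dots\le\nu_k$. Let $\nu=\nu_1$
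have multiplicity $m_1$, and put
\begin{equation}\label{eq:par}
r=n-k,\qquad d=n(\nu+1)-m_1,\qquad \ell=\lceil d/r\rceil .
\end{equation}
By Theorem \ref{thm:bounds}, a noncatastrophic code with these Forney
indices has distance at most $d+1$ and column distances
$d_j^c\le\min(r(j+1),d)+1$. The number $\ell$ is $\epsilon_0+1$ in the
notation of \cite[Theorem 4.1]{ANP16}. That theorem starts from a banded
superregular matrix. We show that a triangular one suffices, and that it
also gives the best column distances.

\begin{theorem}\label{thm:code}
Let $T$ be a superregular block lower triangular Toeplitz matrix over $\F$,
with blocks $F_0,\dots,F_{\ell-1}\in\F^{r\times k}$ that have no zero
entries. From $T$ one can compute, with a number of field operations
polynomial in $n$, $\ell$ and $\nu_k$, a column reduced encoder of a
noncatastrophic code $\mathcal C$ of rate $k/n$ with Forney indices
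$\nu_1,\dots,\nu_k$ such that
\[
\dist(\mathcal C)=d+1\qquad\text{and}\qquad
d_j^c=\min(r(j+1),d)+1\quad\text{for all }j\ge0 .
\]
\end{theorem}

\begin{proof}
Put $F(z)=\sum_iF_iz^i$. Order the scalar coefficients of a vector in
$\F[z]^r$ first by degree and then by coordinate. Let $\mathcal T$ be the
set of pairs $(u,y)\in\F[z]^k\times\F[z]^r$ such that the first $d$ scalar
coefficients of $y-Fu$ vanish. This is a submodule of $\F[z]^n$ of
codimension $d$, and it contains $z^\ell\F[z]^n$. Note that
$d-r(\nu+1)=k(\nu+1)-m_1\ge0$. In particular $d\ge r$, so the constant
terms of the elements of $\mathcal T$ form the $k$-dimensional space of the
vectors $(u_0,F_0u_0)$.

We first bound weights. Let $(u,y)\in\mathcal T$ have a nonzero constant
term, so that $u_0\neq0$. Let $j<\ell$ and $c=\min(r(j+1),d)$. The first
$c$ scalar coefficients of $y$ are the first $c$ entries of the image of
$(u_0,\dots,u_j,0,\dots,0)$ under $T$. Every row of $T$ has a nonzero entry
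in the support of this vector. By Theorem \ref{thm:ANP},
\begin{equation}\label{eq:weight}
\sum_{i=0}^{j}\big(\wt(u_i)+\wt(y_i)\big)\ge\min(r(j+1),d)+1 .
\end{equation}
Since $r\ell\ge d$, this inequality extends to all $j\ge\ell$.

Next we find the Forney indices of $\mathcal T$. Let $Q$ be the submatrix
of $T$ formed by the rows $r(\nu+1)+1,\dots,d$ and the first $k(\nu+1)$
columns. The map $(u,y)\mapsto(u_0,\dots,u_\nu)$ is an isomorphism from the
space of elements of $\mathcal T$ of degree at most $\nu$ onto $\ker Q$.
The matrix $Q$ has $k(\nu+1)-m_1$ rows and no zero entries, so all its
minors are nonzero. Hence $\ker Q$ has dimension $m_1$, and its nonzero
vectors have weight greater than $k(\nu+1)-m_1\ge k\nu$. For such a vector
neither $u_0$ nor $u_\nu$ vanishes.

Let $t_1,\dots,t_n$ be a column reduced basis of $\mathcal T$, in order of
increasing degree. By the previous paragraph and \eqref{eq:pred}, the
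vectors $t_1,\dots,t_{m_1}$ have degree $\nu$ and independent constant
terms, and the others have larger degree. By \eqref{eq:sum} the degrees add
up to $d=m_1\nu+(n-m_1)(\nu+1)$. So the others have degree exactly $\nu+1$.
Reorder them so that $t_1(0),\dots,t_k(0)$ are independent. Then subtract a
constant combination of $t_1,\dots,t_k$ from $t_{k+1}$ so that
$t_{k+1}(0)=0$. The basis remains column reduced, with the same degrees.

Define the columns of $G(z)$ by
\[
G_a=\begin{cases}t_a&\text{if }1\le a\le m_1,\\
t_a+z^{\nu_a-\nu-1}\,t_{a+1}&\text{if }m_1<a\le k.\end{cases}
\]
Write $t_a^{hc}$ for the leading coefficient vector of $t_a$. For $a>m_1$
the column $G_a$ has degree $\nu_a$, and its leading coefficient vector is
$t_{a+1}^{hc}$ or $t_a^{hc}+t_{a+1}^{hc}$. These vectors, together with
$t_1^{hc},\dots,t_{m_1}^{hc}$, are independent. Thus $G(z)$ is column
reduced with column degrees $\nu_1,\dots,\nu_k$.

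Let $\lambda\neq0$ lie in the algebraic closure of $\F$. The vectors
$t_1(\lambda),\dots,t_n(\lambda)$ are independent, because
$z^\ell\F[z]^n\subseteq\mathcal T$. The coefficients of $t_1,\dots,t_k$ in
$G_1,\dots,G_k$ form a unit triangular matrix, so $G(\lambda)$ has rank
$k$. The same holds at $\lambda=0$, since $t_1(0),\dots,t_k(0)$ are
independent and $t_{k+1}(0)=0$. Hence $G(z)$ generates a noncatastrophic
code $\mathcal C\subseteq\mathcal T$. Its distance and column distances
follow from \eqref{eq:weight} and Theorem \ref{thm:bounds}.

Finally, the $t_a$ can be found by solving linear systems. Take a basis
$t_1,\dots,t_{m_1}$ of the space of elements of $\mathcal T$ of degree at
most $\nu$. Then add elements of degree $\nu+1$ whose leading coefficient
vectors complete $t_1^{hc},\dots,t_{m_1}^{hc}$ to a basis of $\F^n$. By
\eqref{eq:sum} these $n$ vectors generate a submodule of codimension $d$,
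which must be $\mathcal T$.
\end{proof}

Combining Theorems \ref{thm:toeplitz} and \ref{thm:code} gives our main
result on codes.

\begin{corollary}\label{cor:main}
Let $p$ be a prime, let $1\le k<n$ and $0\le\nu_1\le\dots\le\nu_k$, let
$\kappa=\min(k,n-k)$, and let $\ell$ be as in \eqref{eq:par}. There is a
deterministic algorithm, with running time polynomial in $p$, $n$, $\ell$
and $\nu_k$, that constructs a noncatastrophic optimal code of rate $k/n$
with Forney indices $\nu_1,\dots,\nu_k$, all of whose column distances are
maximal. The code is defined over $\F_{q^E}$, where $q$ is a power of $p$
and
\[
q=O\big(p\,(n\ell^2+\ell^4)\big),\qquad E\le17\,\ell^8(\kappa+4\ell^2).
\]
In particular, for every $\delta\ge0$ it constructs an $(n,k,\delta)$ code
that is both MDP and strongly MDS, with $\ell\le L+2$. For fixed $p$ and
$L$ the field has $n^{O(\kappa)}$ elements.
\end{corollary}

\begin{proof}
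Let $q$ be the least power of $p$ permitted by Theorem \ref{thm:toeplitz}
with $r=n-k$. The degree is
$E=ee'=(\kappa\ell+2\ell^3+2\ell^2)(16\ell^7+1)$, which gives the stated
bounds. The fields $\F_q\subset\F_q(\theta)\subset\F_q(\theta,\gamma)$ can
be constructed deterministically in time polynomial in $p$ and their
degrees \cite{Shoup}, and $\rho$ is found by a search in $\F_q$. What
remains is to evaluate \eqref{eq:M}, \eqref{eq:Gamma} and \eqref{eq:T} and
to apply Theorem \ref{thm:code}.

Given $\delta$, take $m_1=k(\nu+1)-\delta$ indices equal to
$\nu=\lfloor\delta/k\rfloor$ and the others equal to $\nu+1$. The degree is
then $\delta$, and $d+1=r(\nu+1)+\delta+1$ is the generalized Singleton
bound. Since $\lfloor d/r\rfloor=L+1$, we have $d_L^c=r(L+1)+1$. Since
$\ell-1=\nu+\lceil\delta/r\rceil\le L+1$ and $d_{\ell-1}^c=d+1$, the code
is also strongly MDS.
\end{proof}

\section{Conclusion}

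A bounded number of blocks of zeros can be imposed on an explicit
superregular matrix at the cost of a field extension whose degree is linear
in the order of the matrix. For MDP and strongly MDS codes of fixed rate
and any fixed profile length, this lowers the logarithm of the field size
of explicit constructions from quadratic in $n$ to $O(n\log n)$. The
counting bound is $O(n)$.

The result is asymptotic. The constants are large, and for $L=1$ the
construction of \cite{SQF} is much more economical. We have not determined
the smallest possible field: the lower bounds in \cite{Chen23,SQF} are
polynomial in $n$ when $L$ is fixed. The method also gives no improvement
when the blocks stay small and their number grows. In particular it does
not address the conjecture of \cite{GRS} that superregular lower triangular
Toeplitz matrices of order $\ell\ge5$ exist over $\F_{2^{\ell-2}}$.

\end{document}
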